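\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Mot}{\widetilde{\mathcal{M}}_{\mathbb{C}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ek}{\mathbf{e}_k}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Vin}{V_{\mathrm{in}}}
\newcommand{\Vout}{V_{\mathrm{out}}}
\newcommand{\pin}{\phi_{\mathrm{in}}}
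\newcommand{\pout}{\phi_{\mathrm{out}}}

\title{Mutation of motivic Donaldson--Thomas invariants\\ by counting factorizations of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nagao's formula for the change of the motivic Donaldson--Thomas series of a quiver with potential and cut under a mutation. The formula is reduced to counting the ways of writing one matrix as a product of two. The argument uses no stability conditions, Hall algebras, Jacobian algebras or equivalences of categories, and it needs only half of the strict source hypothesis.
\end{abstract}

\section*{Introduction}

The motivic Donaldson--Thomas (DT) invariants of \cite{KS1,BBS} refine numerical DT invariants by replacing the Euler characteristic of a Milnor fiber with a motivic vanishing cycle. For a quiver with potential (QP), they are the vanishing cycles of the trace of the potential on the spaces of representations, suitably normalized.

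Kontsevich and Soibelman predicted that a mutation changes the generating series of these invariants by two quantum dilogarithms \cite{KS1}. They proved this for the series of their cohomological Hall algebra in \cite[\S 5.7]{KS2}. For motivic vanishing cycles of a QP with a cut, the formula is the main theorem of Nagao \cite{Nagao}. Fei \cite{Fei} proved a version over finite fields.

These proofs follow a common plan. A factorization theorem first splits a dilogarithm off each series, and then the two remaining factors are compared. Nagao compares them by mutating modules over Jacobian algebras, and Fei by tilting theory. In this note we compute the two series directly. Their dependence on the dimension at the mutated vertex is explicit, and the formula can be read off.

\section*{Main result}

Let $Q$ be a finite quiver, $W$ a finite potential and $k$ a vertex without loops. Let $(\tQ,\tW)$ be the premutation at $k$, and let $(Q',W')=\mu_k(Q,W)$ be its reduced part. As in \cite[\S 4.6]{Nagao}, it is a standing assumption that the reduction can be made in the uncompleted path algebra (see \S\ref{subsec_red}).

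The generating series $\cA_{Q,W}$ and $\cA_{Q',W'}$ lie in motivic tori with monomials $y_\bv$ and $y'_\bv$ (Definition \ref{defn_series}). We write $\ek\in\ZZ^{Q_0}$ for the basis vector at $k$, put $y_k=y_{\ek}$ and $y'_k=y'_{\ek}$, and denote the motivic dilogarithm by $\EE$. For $\bv\in\ZZ^{Q_0}$, let
\[
a(\bv):=\sum_{\alpha\colon i\to k}v_i,\qquad b(\bv):=\sum_{\beta\colon k\to i}v_i .
\]
Let $\pin$ (resp.\ $\pout$) be the involution of $\ZZ^{Q_0}$ which replaces $v_k$ by $a(\bv)-v_k$ (resp.\ $b(\bv)-v_k$) and keeps the other coordinates. Either map $\phi$ acts on series by $y_\bv\mapsto y'_{\phi(\bv)}$.

\begin{thm}\label{thm_main}
Suppose that $W$ and $\tW$ both have cuts. This holds if $W$ has a cut $C$ containing no arrow which starts at $k$, and in particular if $k$ is a strict source of $C$. Then
\begin{align}
\pin\bigl(\cA_{Q,W}\cdot\EE(y_k)^{-1}\bigr)&=\EE(y'_k)^{-1}\cdot\cA_{Q',W'},\label{eq_main1}\\
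\pout\bigl(\EE(y_k)^{-1}\cdot\cA_{Q,W}\bigr)&=\cA_{Q',W'}\cdot\EE(y'_k)^{-1}.\label{eq_main2}
\end{align}
The same equations hold for the refined DT series and the quantum dilogarithm.
\end{thm}

Both involutions respect the products of the tori, and both identify $y'_k$ with $y_k^{-1}$, the monomial of the shifted simple module $s_k[1]$. Thus \eqref{eq_main1} is the formula
\[
\cA_{Q',W'}\ \text{``$=$''}\ \EE(s_k[1])\times\cA_{Q,W}\times\EE(s_k)^{-1}
\]
of \cite[Theorem 0.1]{Nagao}, in the precise sense given to it in \cite[\S 4.4]{Nagao}.\footnote{The introduction of \cite{Nagao} uses the modules with $\Hom(V,s_k)=0$, which correspond to $\pin$. Its \S 4 uses those with $\Hom(s_k,V)=0$, which correspond to $\pout$ and require the opposite sign for the skew form. With that sign the formula is our \eqref{eq_main2}. So the theorem covers both conventions.}

\section*{Sketch of the proof}

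\noindent{\it\underline{First step}}

\smallskip
Fix the vector spaces at all vertices other than $k$. The arrows of $Q$ at $k$ form a pair of maps
\[
\Vin\xrightarrow{\ S\ }\CC^n\xrightarrow{\ T\ }\Vout,\qquad \dim\Vin=a,\quad\dim\Vout=b,
\]
and the potential depends on them only through $R=TS$. In $\tQ$, the matrix $R$ is formed by the composite arrows. We stratify both spaces of representations by the rank $r$ of $R$. The potential then contributes the same factor on both sides, and this factor does not depend on $n$. For $Q$ it is multiplied by the class of $\{(S,T)\mid TS=R\}$. For $\tQ$ it is multiplied by $\LL^{n(a+b-r)}$ (Proposition \ref{prop_strata}).

\medskip
\noindent{\it\underline{Second step}}

\smallskip
We sum over $n$. Sorting the pairs $(S,T)$ by $\ker S$ shows that the first sum is a dilogarithm times a polynomial (Proposition \ref{prop_count}). The case $\Vout=0$ of the same count evaluates the second sum. The two polynomials have the same coefficients in reverse order, which is the theorem.

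\section*{Comments}

\begin{itemize}
\item[(a)] The cut serves only to express a vanishing cycle as the difference of two fibers (Proposition \ref{prop_BBS}). This fact is due to Behrend, Bryan and Szendr\H{o}i \cite{BBS}, and it is also the starting point of \cite{Nagao}. It was generalized in \cite[Theorem 5.9]{DM} and \cite{NP}. For completeness we prove the case we need in \S\ref{subsec_app}.

\item[(b)] The elimination of linear variables in Lemma \ref{lem_rules} is the usual dimensional reduction; see \cite{BBS}, \cite[\S 4.8]{KS2}, \cite{Morrison} and \cite[Theorem 4.1]{Nagao}. The comparison with the unreduced mutation is already made in \cite[\S 5.7]{KS2}. Freezing the data away from $k$ and stratifying by a rank is also how $F$-polynomials are treated in \cite[Lemma 5.2]{DWZ2}.

\item[(c)] Counts like Proposition \ref{prop_count} are classical over finite fields; compare \cite{GR,GJ}. What is new here is that this one count replaces both the factorization theorem and the comparison of module categories.

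\item[(d)] The cut of $\tW$ in Lemma \ref{lem_cut} comes from the graded mutation of \cite{AO}. Fei \cite{Fei} already weakens the strict source condition in the same way. He assumes that the truncated Jacobian algebra is finite dimensional of global dimension two, and uses the integration map of Mozgovoy \cite{Mozgovoy}. He also points out that \cite[Lemma 4.3]{Nagao}, on the invariance of Euler forms, is incorrect. Our proof does not use that lemma or any other result of \cite{Nagao}.
\end{itemize}

\section{Motivic Donaldson--Thomas invariants}

\subsection{Motivic ring}

Let $\LL=[\Aff^1]$ and
\[
\Mot:=K_0(\mathrm{Var}/\CC)\bigl[\LL^{-1/2},\ (1-\LL^n)^{-1}: n\geq1\bigr].
\]
The classes $[\GL_n]=\prod_{l=0}^{n-1}(\LL^n-\LL^l)$ are invertible in this ring. The {\it motivic dilogarithm} is
\[
\EE(z):=\sum_{n\geq0}\epsilon_nz^n,\qquad \epsilon_n:=\frac{\LL^{n^2/2}}{[\GL_n]} .
\]
We write $\Gr(i,c)$ for the Grassmannian of $i$-dimensional subspaces of $\CC^c$. It is empty unless $0\leq i\leq c$.

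\subsection{Difference of two fibers}

For a regular function $f$ on a variety $X$, possibly singular, put
\[
\delta(X,f):=[f^{-1}(0)]-[f^{-1}(1)] .
\]
We write $\delta(f)$ when $X$ is clear.

\begin{lem}\label{lem_rules}
\begin{itemize}
\item[\textup{(1)}] The class $\delta(X,f)$ is additive over finite partitions of $X$ into locally closed subsets.
\item[\textup{(2)}] If $\pi\colon X'\to X$ is a Zariski locally trivial fibration with fiber $F$, then $\delta(X',f\circ\pi)=[F]\cdot\delta(X,f)$.
\item[\textup{(3)}] Let $g_1,\dots,g_d$ be regular functions on $X$ with common zero locus $Z$, and let $t_1,\dots,t_d$ be the coordinates of $\Aff^d$. Then
\[
\delta\Bigl(X\times\Aff^d,\ f+\sum t_ig_i\Bigr)=\LL^d\cdot\delta(Z,f).
\]
\end{itemize}
\end{lem}

\begin{proof}
Statements (1) and (2) hold for each of the two fibers separately. In (3), over $X\setminus Z$ both fibers are bundles of affine hyperplanes, of class $\LL^{d-1}[X\setminus Z]$, so they cancel. Over $Z$ we apply (2).
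\end{proof}

\subsection{Motivic vanishing cycles}

For a regular function $f$ on a smooth variety, let $[\psi_f]$ be the motivic nearby cycle of Denef and Loeser \cite{DL}; we recall its formula in \S\ref{subsec_app}. The motivic vanishing cycle is $[\varphi_f]:=[\psi_f]-[f^{-1}(0)]$. In general these classes carry an action of the group $\hat\mu$ of roots of unity.

\begin{prop}[\cite{BBS}]\label{prop_BBS}
Let $X$ be an affine space and let $f=\sum t_ig_i$ on $X\times\Aff^d$, where the $g_i$ are regular functions on $X$. Then $-[\varphi_f]=\delta(f)$, with trivial $\hat\mu$-action.
\end{prop}

\subsection{Generating series}

For $\bv\in N:=(\ZZ_{\geq0})^{Q_0}$, put $V_i=\CC^{v_i}$ and
\[
\M(Q;\bv):=\bigoplus_{(i\to j)\in Q_1}\Hom(V_i,V_j).
\]
The trace of $W$ is a polynomial function $f_{W,\bv}$ on this space. The antisymmetrization of the Euler form of $Q$ is
\[
\langle\bv,\bw\rangle:=\sum_{(i\to j)\in Q_1}(w_iv_j-v_iw_j).
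\]

\begin{defn}\label{defn_series}
The \textup{motivic torus} of $Q$ consists of the formal sums $\sum_{\bv\in N}m_\bv y_\bv$ with motivic coefficients, multiplied by the rule $y_\bv y_\bw=\LL^{\langle\bv,\bw\rangle/2}y_{\bv+\bw}$. The \textup{motivic DT invariants} and their generating series are
\begin{align*}
\mathfrak{M}_{\mathrm{vir}}(Q,W;\bv)&:=-\LL^{-\dim\M(Q;\bv)/2}\,[\varphi_{f_{W,\bv}}]\prod_{i\in Q_0}\epsilon_{v_i},\\
\cA_{Q,W}&:=\sum_{\bv\in N}\mathfrak{M}_{\mathrm{vir}}(Q,W;\bv)\,y_\bv .
\end{align*}
\end{defn}

\section{Cuts and mutation}

\subsection{Cut of a QP}

\begin{defn}
A \textup{cut} of $W$ is a set $C$ of arrows such that each cycle of $W$ contains exactly one arrow of $C$, counted with multiplicity. The vertex $k$ is a \textup{strict source} if $C$ contains every arrow ending at $k$ and no arrow starting at $k$.
\end{defn}

If $C$ is a cut, then $f_{W,\bv}$ is linear in the matrix entries of the arrows of $C$. Proposition \ref{prop_BBS} then gives
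\begin{equation}\label{eq_DT}
\mathfrak{M}_{\mathrm{vir}}(Q,W;\bv)=\LL^{-\dim\M(Q;\bv)/2}\,\delta(f_{W,\bv})\prod_{i\in Q_0}\epsilon_{v_i}\ \in\Mot .
\end{equation}

\subsection{Premutation}

From now on $\alpha$ runs over the arrows of $Q$ ending at $k$, and $\beta$ over those starting at $k$. Following \cite{DWZ1}, the quiver $\tQ$ is obtained from $Q$ by adding a composite arrow $[\beta\alpha]$ for each path $\beta\alpha$, and replacing each $\alpha$ and $\beta$ by reversed arrows $\alpha^*$ and $\beta^*$. Its potential is
\[
\tW:=[W]+\sum_{\alpha,\beta}[\beta\alpha]\,\alpha^*\beta^* .
\]
To form $[W]$, we rotate each cycle of $W$ so that it does not start at $k$, and replace each factor $\beta\alpha$ by $[\beta\alpha]$.

\begin{lem}\label{lem_cut}
If $W$ has a cut $C$ containing no arrow which starts at $k$, then $\tW$ has a cut.
\end{lem}

\begin{proof}
Take the arrows of $C$ not incident to $k$, the arrows $[\beta\alpha]$ with $\alpha\in C$, and the arrows $\alpha^*$ with $\alpha\notin C$. Each cycle of $[W]$ contains exactly one of them, and so does each $[\beta\alpha]\alpha^*\beta^*$.
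\end{proof}

\subsection{Reduction}\label{subsec_red}

The standing assumption reads as follows. The quiver $\tQ$ consists of $Q'$ and some further disjoint pairs of opposite arrows $\gamma_l,\gamma'_l$. There is an automorphism $\sigma$ of the path algebra $\CC\tQ$, fixing the vertices, such that
\[
\sigma(\tW)=W'+\sum_l\gamma_l\gamma'_l
\]
up to rotation of cycles.

\begin{lem}\label{lem_red}
The quivers $\tQ$ and $Q'$ have the same motivic torus, and $\cA_{\tQ,\tW}=\cA_{Q',W'}$.
\end{lem}

\begin{proof}
A pair of opposite arrows does not contribute to the skew form. The automorphism $\sigma$ induces an isomorphism $\M(\tQ;\bv)\simeq\M(Q';\bv)\times\Aff^{2d}$ under which $f_{\tW,\bv}$ becomes $f_{W',\bv}+h$, where $h=\sum_{i=1}^d t_is_i$ in coordinates $s_i,t_i$ on $\Aff^{2d}$. So we must show that
\[
[\varphi_{f_{\tW,\bv}}]=\LL^d\,[\varphi_{f_{W',\bv}}].
\]
In the setting of \cite{Nagao} the reduction is graded, so that $\tW$ and $W'$ both have cuts. The equation then follows from Proposition \ref{prop_BBS} and Lemma \ref{lem_rules}(3).

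For an arbitrary $\sigma$, the same two results give $-[\varphi_h]=\LL^d$. We conclude by the motivic Thom--Sebastiani theorem \cite{DL,Looijenga}. It states that $-[\varphi_{f\oplus h}]$ is the convolution of $-[\varphi_f]$ and $-[\varphi_h]$, and this convolution is the ordinary product when one factor has trivial $\hat\mu$-action.
\end{proof}

\subsection{Mutation and the skew form}\label{subsec_skew}

Let $\langle\ ,\ \rangle'$ be the skew form of $\tQ$. If $\bu$ and $\bw$ vanish at $k$, then by definition
\begin{gather*}
\langle\bu,\ek\rangle=b(\bu)-a(\bu)=\langle\ek,\bu\rangle',\\
\langle\bu,\bw\rangle'=\langle\bu,\bw\rangle+a(\bw)b(\bu)-a(\bu)b(\bw).
\end{gather*}
We have $\pin(\ek)=-\ek$ and $\pin(\bu)=\bu+a(\bu)\ek$. Hence $\langle\pin\bu,\pin\ek\rangle'=\langle\bu,\ek\rangle$ and
\[
\langle\pin\bu,\pin\bw\rangle'=\langle\bu,\bw\rangle'+a(\bu)b(\bw)-a(\bw)b(\bu)=\langle\bu,\bw\rangle .
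\]
So $\pin$ respects the products of monomials. The same computation applies to $\pout$. We also record that, with $a=a(\bu)$ and $b=b(\bu)$,
\begin{equation}\label{eq_monomials}
y_\bu\,y_k^n=\LL^{n(b-a)/2}\,y_{\bu+n\ek},\qquad (y'_k)^n\,y'_\bu=\LL^{n(b-a)/2}\,y'_{\bu+n\ek}.
\end{equation}

\section{Factorizations of a matrix}

Let $R\colon\CC^a\to\CC^b$ be a linear map of rank $r$. We consider the variety
\[
F_n(a,b,r):=\bigl\{\,\CC^a\xrightarrow{\ S\ }\CC^n\xrightarrow{\ T\ }\CC^b\ \big|\ TS=R\,\bigr\}.
\]
Up to isomorphism it does not depend on the choice of $R$.

\begin{prop}\label{prop_count}
In $\Mot[[z]]$ we have
\[
\sum_{n\geq0}\epsilon_n\,\LL^{-nb}\,[F_n(a,b,r)]\,z^n=\Bigl(\,\sum_{i+j=a}[\Gr(i,a-r)]\,\LL^{j^2/2-jb}\,z^j\Bigr)\cdot\EE(z).
\]
\end{prop}

\begin{proof}
Consider the pairs for which $S$ has rank $j\leq n$, and put $i=a-j$. Such a pair is given by three successive choices.
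\begin{itemize}
\item The kernel $K$ of $S$ is any $i$-dimensional subspace of $\ker R$. This gives the factor $[\Gr(i,a-r)]$.
\item The map $S$ is any injection $\CC^a/K\to\CC^n$. This gives the factor
\[
\prod_{l=0}^{j-1}(\LL^n-\LL^l)=\frac{[\GL_n]}{\LL^{j(n-j)}[\GL_{n-j}]}=\LL^{j^2/2}\,\frac{\epsilon_{n-j}}{\epsilon_n}.
\]
\item The map $T$ is prescribed on the image of $S$ and is arbitrary on a complement. This gives the factor $\LL^{(n-j)b}$.
\end{itemize}
Each choice is a Zariski locally trivial fibration over the preceding ones. Therefore
\[
\epsilon_n\,\LL^{-nb}\,[F_n(a,b,r)]=\sum_{i+j=a,\ j\leq n}[\Gr(i,a-r)]\,\LL^{j^2/2-jb}\,\epsilon_{n-j},
\]
which is the coefficient of $z^n$ in the claim.
\end{proof}

Take $a=c$ and $b=r=0$. Since $[F_n(c,0,0)]=\LL^{nc}$ and $\Gr(i,c)\simeq\Gr(c-i,c)$, we obtain the $q$-binomial theorem in the following form.

\begin{cor}\label{cor_binomial}
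For every integer $c\geq0$,
\[
\EE(\LL^cz)=\EE(z)\cdot\sum_{i}[\Gr(i,c)]\,\LL^{i^2/2}\,z^i .
\]
\end{cor}

\section{Wall-crossing formula}

\subsection{Stratification by rank}

Fix $\bu\in N$ with $u_k=0$, and put
\[
\Vin:=\bigoplus_{\alpha\colon i\to k}\CC^{u_i},\qquad \Vout:=\bigoplus_{\beta\colon k\to i}\CC^{u_i} .
\]
These spaces have dimensions $a=a(\bu)$ and $b=b(\bu)$. The composite arrows $[\beta\alpha]$ are the blocks of a single map $R\colon\Vin\to\Vout$, so that
\[
Y:=\M(\tQ;\bu)=\M(Q;\bu)\times\Hom(\Vin,\Vout).
\]
We write the points of $Y$ as $(x,R)$. Let $g(x,R)$ be the trace of $[W]$, and let $Y_r\subset Y$ be the locus where $R$ has rank $r$, for $0\leq r\leq\min(a,b)$.

\begin{prop}\label{prop_strata}
For every $n\geq0$,
\begin{align*}
\delta(f_{W,\bu+n\ek})&=\sum_r\delta(Y_r,g)\cdot[F_n(a,b,r)],\\
\delta(f_{\tW,\bu+n\ek})&=\sum_r\delta(Y_r,g)\cdot\LL^{n(a+b-r)}.
\end{align*}
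\end{prop}

\begin{proof}
A point of $\M(Q;\bu+n\ek)$ is a triple $(x,S,T)$, where $S\colon\Vin\to\CC^n$ collects the arrows $\alpha$ and $T\colon\CC^n\to\Vout$ collects the arrows $\beta$. By the definition of $[W]$, the trace of $W$ is $g(x,TS)$. Zariski locally on $Y_r$, Gaussian elimination gives bases of $\Vin$ and $\Vout$ in which $R$ is constant. So over $Y_r$ the map $(x,S,T)\mapsto(x,TS)$ is a Zariski locally trivial fibration with fiber $F_n(a,b,r)$. Lemma \ref{lem_rules}(1) and (2) give the first equation.

A point of $\M(\tQ;\bu+n\ek)$ is a quadruple $(x,R,S',T')$, where $S'\colon\CC^n\to\Vin$ collects the arrows $\alpha^*$ and $T'\colon\Vout\to\CC^n$ collects the arrows $\beta^*$. The trace of $\tW$ is
\[
g(x,R)+\mathrm{tr}(RS'T').
\]
We apply Lemma \ref{lem_rules}(3) to the $nb$ entries of $T'$. It gives $\LL^{nb}\,\delta(Z,g)$, where $Z=\{(x,R,S')\mid RS'=0\}$. Over $Y_r$, the variety $Z$ is the vector bundle $\Hom(\CC^n,\ker R)$, of rank $n(a-r)$. This proves the second equation.
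\end{proof}

\subsection{Wall-crossing formula for motivic DT invariants}

\begin{proof}[Proof of \eqref{eq_main1} and \eqref{eq_main2}]
By Lemma \ref{lem_red} we may replace $(Q',W')$ by $(\tQ,\tW)$. Below, $\bu$ runs over the elements of $N$ with $u_k=0$, and $a$, $b$, $Y_r$, $g$ are the data attached to $\bu$. Put
\[
c_{\bu,r}:=\LL^{-\dim\M(Q;\bu)/2}\,\delta(Y_r,g)\prod_{i\neq k}\epsilon_{u_i}.
\]
The dimensions of $\M(Q;\bu+n\ek)$ and $\M(\tQ;\bu+n\ek)$ exceed that of $\M(Q;\bu)$ by $n(a+b)$ and $ab+n(a+b)$ respectively. So \eqref{eq_DT}, Proposition \ref{prop_strata} and \eqref{eq_monomials} give
\begin{align*}
\cA_{Q,W}&=\sum_{\bu,r}c_{\bu,r}\;y_\bu\sum_{n\geq0}\epsilon_n\,\LL^{-nb}\,[F_n(a,b,r)]\,y_k^n,\\
\cA_{\tQ,\tW}&=\sum_{\bu,r}c_{\bu,r}\;\LL^{-ab/2}\,\EE(\LL^{a-r}y'_k)\,y'_\bu .
\end{align*}
Apply Proposition \ref{prop_count} to the first line and Corollary \ref{cor_binomial} to the second. Using \eqref{eq_monomials} once more, we get
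\begin{align*}
\cA_{Q,W}\cdot\EE(y_k)^{-1}&=\sum_{\bu,r}c_{\bu,r}\sum_{i+j=a}[\Gr(i,a-r)]\;\LL^{j(j-a-b)/2}\;y_{\bu+j\ek},\\
\EE(y'_k)^{-1}\cdot\cA_{\tQ,\tW}&=\sum_{\bu,r}c_{\bu,r}\sum_{i+j=a}[\Gr(i,a-r)]\;\LL^{(i-a)(i+b)/2}\;y'_{\bu+i\ek}.
\end{align*}
Since $i+j=a$, both exponents of $\LL$ equal $-j(i+b)/2$, and $\pin(\bu+j\ek)=\bu+i\ek$. This proves \eqref{eq_main1}. It also shows that both series are supported on $N\cap\pin(N)$, so that they lie in the common subalgebra of the two tori.

Now reverse all the arrows of $Q$ and all the cycles of $W$. This operation commutes with premutation and preserves cuts. It preserves the DT invariants, by transposition of matrices. It exchanges $\pin$ and $\pout$, and it replaces each torus by its opposite algebra. Hence \eqref{eq_main1} for the reversed QP is \eqref{eq_main2}.
\end{proof}

\subsection{Refined DT invariants}

The weight polynomial is a ring homomorphism $\mathbb{W}\colon\Mot\to\mathbb{Q}(q^{1/2})$ with $\mathbb{W}(\LL^{1/2})=q^{1/2}$. Applied to coefficients, it maps the motivic torus to the quantum torus. By definition it sends $\cA_{Q,W}$ to the refined DT series, and it sends $\EE(z)$ to the quantum dilogarithm
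\[
\EE_q(z)=\sum_{n\geq0}\frac{q^{n^2/2}}{(q^n-1)\cdots(q^n-q^{n-1})}\,z^n .
\]
Applying $\mathbb{W}$ to \eqref{eq_main1} and \eqref{eq_main2} gives the refined formulas. Together with Lemma \ref{lem_cut}, this completes the proof of Theorem \ref{thm_main}.

\subsection{Appendix: proof of Proposition \ref{prop_BBS}}\label{subsec_app}

We first recall the formula for $[\psi_f]$ from \cite[\S\S 3.3, 3.5]{DL}. For $f=0$ one sets $[\psi_f]=0$. Otherwise, take a proper morphism from a smooth variety which is an isomorphism over $\{f\neq0\}$, and on whose source the divisor $\sum N_jE_j$ of $f$ has simple normal crossings. For a nonempty set $I$ of indices, let $E_I^\circ$ be the set of points which lie on $E_j$ exactly for $j\in I$, and let $m=\gcd(N_j)_{j\in I}$. Near a point of $E_I^\circ$ we can write $f=uw^m$ with $u$ a unit. The equations $z^m=u^{-1}$ define a $\mu_m$-cover $\widetilde{E}_I^\circ$ of $E_I^\circ$, and
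\[
[\psi_f]=\sum_{I\neq\emptyset}(1-\LL)^{|I|-1}\,[\widetilde{E}_I^\circ].
\]
In the equivariant Grothendieck ring, a line with a linear action of $\mu_m$ has class $\LL$ by definition \cite[\S 2.4]{DL}.

Now let $f=\sum t_ig_i$. We must show that $[\psi_f]=[f^{-1}(1)]$, and we may assume $f\neq0$. Let $U\subset X$ be the locus where some $g_i$ is nonzero, so that $[f^{-1}(1)]=\LL^{d-1}[U]$.

By Hironaka's theorem there is a projective morphism $\pi\colon X'\to X$, with $X'$ smooth, which is an isomorphism over $U$ and turns the ideal $(g_1,\dots,g_d)$ into that of a simple normal crossing divisor $\sum N_jD_j$. Locally on $X'$, with $D_j=\{x_j=0\}$, the function $f$ pulls back to
\[
s\cdot\prod x_j^{N_j},\qquad s=\sum t_i\bar g_i,
\]
where the $\bar g_i$ have no common zero. After shrinking the open set, $s$ can replace one of the coordinates $t_i$. Thus we may use $\pi\times\mathrm{id}$ in the formula above. The components of the divisor are the $D_j\times\Aff^d$ and the hyperplane bundle $H=\{s=0\}$, which has multiplicity one.

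For $I\neq\emptyset$, two strata lie over $D_I^\circ$. The stratum inside $H$ has $m=1$, and it contributes
\[
(1-\LL)^{|I|}\,\LL^{d-1}\,[D_I^\circ].
\]
The cover of the stratum outside $H$ is given by $z^m=s^{-1}$. Locally over $D_I^\circ$ it is a product with fiber $\Aff^{d-1}\times(\Aff^1\setminus\{0\})$, where $\mu_m$ scales the last factor. So it contributes
\[
(1-\LL)^{|I|-1}\,(\LL-1)\,\LL^{d-1}\,[D_I^\circ].
\]
These two terms cancel. The only remaining stratum is the part of $H$ over $U$, and its class is $\LL^{d-1}[U]$. \qed

\begin{thebibliography}{DWZ10}

\bibitem[AO14]{AO}
C.~Amiot and S.~Oppermann, \emph{Cluster equivalence and graded derived equivalence}, Doc. Math. \textbf{19} (2014).

\bibitem[BBS13]{BBS}
K.~Behrend, J.~Bryan and B.~Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. \textbf{192} (2013), arXiv:0909.5088.

\bibitem[DL01]{DL}
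J.~Denef and F.~Loeser, \emph{Geometry on arc spaces of algebraic varieties}, European Congress of Mathematics (Barcelona, 2000), Vol.~I, Progr. Math. \textbf{201}, Birkh\"auser, 2001, arXiv:math/0006050.

\bibitem[DM15]{DM}
B.~Davison and S.~Meinhardt, \emph{Motivic Donaldson--Thomas invariants for the one-loop quiver with potential}, Geom. Topol. \textbf{19} (2015), arXiv:1108.5956.

\bibitem[DWZ08]{DWZ1}
H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. \textbf{14} (2008).

\bibitem[DWZ10]{DWZ2}
H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Fei19]{Fei}
J.~Fei, \emph{Counting using Hall algebras III: Quivers with potentials}, Pacific J. Math. \textbf{300} (2019), arXiv:1307.2667.

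\bibitem[GJ90]{GJ}
I.~P.~Goulden and D.~M.~Jackson, \emph{A combinatorial construction for products of linear transformations over a finite field}, J. Combin. Theory Ser. A \textbf{53} (1990), 157--160.

\bibitem[GR70]{GR}
J.~Goldman and G.-C.~Rota, \emph{On the foundations of combinatorial theory IV: Finite vector spaces and Eulerian generating functions}, Stud. Appl. Math. \textbf{49} (1970).

\bibitem[KS08]{KS1}
M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[KS11]{KS2}
M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011), arXiv:1006.2706.

\bibitem[Loo02]{Looijenga}
E.~Looijenga, \emph{Motivic measures}, S\'eminaire Bourbaki, Ast\'erisque \textbf{276} (2002).

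\bibitem[Mor12]{Morrison}
A.~Morrison, \emph{Motivic invariants of quivers via dimensional reduction}, Selecta Math. \textbf{18} (2012), arXiv:1103.3819.

\bibitem[Moz11]{Mozgovoy}
S.~Mozgovoy, \emph{On the motivic Donaldson--Thomas invariants of quivers with potentials}, arXiv:1103.2902.

\bibitem[Nag11]{Nagao}
K.~Nagao, \emph{Wall-crossing of the motivic Donaldson--Thomas invariants}, arXiv:1103.2922.

\bibitem[NP19]{NP}
J.~Nicaise and S.~Payne, \emph{A tropical motivic Fubini theorem with applications to Donaldson--Thomas theory}, Duke Math. J. \textbf{168} (2019), arXiv:1703.10228.

\end{thebibliography}

\end{document}
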